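\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Long}{Length}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\newcommand{\df}{\mathrm{d}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\st}{{*}}

\begin{document}

\title{The generalized Calabi correspondence by Hodge conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 MSC: Primary 53A10; Secondary 53C42, 53C50}

\begin{abstract}
We give a short proof of Lee and Manzano's twin correspondence between graphs of prescribed mean curvature in Riemannian and Lorentzian Killing submersions. The twin of a graph is obtained by applying the Hodge star of its induced metric to its vertical $1$-form. One pointwise identity shows that the twin is spacelike and conformal to the original graph, and then the exchange of mean curvature and bundle curvature amounts to $\st\st=-1$. We also include a proof of their non-existence theorem for complete spacelike surfaces.
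\end{abstract}

\maketitle

\section{Introduction}

Minimal graphs in Euclidean space $\mathbb R^3$ and maximal graphs in Lorentz--Minkowski space $\mathbb L^3$ solve different nonlinear equations. Nevertheless, Calabi \cite{Cal70} observed in 1970 that, over a simply connected domain, a solution of either equation produces a solution of the other. Albujer and Al\'{i}as \cite{AA09} carried this duality over to product spaces, and Lee \cite{Lee11} to constant mean curvature graphs in the Bianchi--Cartan--Vranceanu spaces.

Lee and Manzano \cite{LM} found that none of the curvatures needs to be constant. Let $\mathbb E^3(M,\tau)$ and $\mathbb L^3(M,\tau)$ be the Riemannian and Lorentzian unit Killing submersions with bundle curvature $\tau$ over a surface $M$. Their \textit{twin correspondence} matches, conformally, graphs of mean curvature $H$ in $\mathbb E^3(M,\tau)$ with spacelike graphs of mean curvature $\tau$ in $\mathbb L^3(M,H)$. Their proof is written in coordinates, and conformality is checked in isothermal parameters. Two later treatments are the closest to ours:
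\begin{itemize}
\item Manzano \cite[Section 2]{Man17} shortened the argument, in the homogeneous case, by using vector fields on the base. He obtains conformality afterwards by comparing the matrices of the two induced metrics (see also \cite[Section 2.1]{Man26}).
\item Del Prete, Lee and Manzano \cite{DLM} allowed Killing fields of variable length. They also work with the mean curvature operator on the base, which they derive from the first variation of area.
\end{itemize}
Seen from the base, the correspondence is a nonlinear transformation of gradients. One has to compute the mean curvature operator, check the spacelike condition, invert the transformation to find the new mean curvature, and prove conformality separately.

In this paper, we work in the induced metric of the graph, where the transformation is a rotation by a right angle. If $\theta$ is the vertical $1$-form of a graph in $\mathbb E^3(M,\tau)$ and $\st$ is the Hodge star of the graph, then
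\[
\df\theta=-2\tau\sigma,\qquad \df\st\theta=2H\sigma,
\]
where $\sigma$ is the area form of $M$. The twin is the graph whose vertical form is $\st\theta$. We prove conformality first, in one line, and it replaces the other computations: it shows that the twin is spacelike and has the same Hodge star, so that $\st\st=-1$ gives its mean curvature. Neither the quasilinear mean curvature operator nor the inversion of a nonlinear relation is needed, and both directions are proved at once.

The statements below are those of \cite{LM}, and the ingredients are known. The Poincar\'{e} Lemma plays the same role as in the works cited above. For minimal surfaces in $\mathbb R^3$, our construction replaces the height function with its harmonic conjugate, which is the description of the duality by Weierstrass data due to L\'{o}pez, L\'{o}pez and Souam \cite{LLS}. The formula for $\df\st\theta$ is the infinitesimal form of the classical flux formula; in homogeneous spaces it is the trace of one of Daniel's compatibility equations \cite{Dan07}. Our contribution is to show that conjugation on the graph proves the general theorem.

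Section \ref{prelim} fixes the notation, and Section \ref{twins} contains the proof of the correspondence (Theorem \ref{main}). In Section \ref{complete} we prove the principal application given in \cite{LM}, namely that $\mathbb L^3(M,\tau)$ contains no complete spacelike surface if $\inf_M|\tau|$ exceeds half the Cheeger constant of $M$. That section claims no new idea: it applies Heinz's argument \cite{He55} directly to the bundle curvature, as is done for homogeneous spaces in \cite[Section 3]{Man17}.

\section{Preliminaries on Killing submersions}\label{prelim}

Let $\Omega\subseteq\mathbb R^2$ be open and star-shaped about the origin, and let $\delta\in\mathcal C^\infty(\Omega)$ be positive. The base surface $M$ is $\Omega$ with the metric and area form
\[
m=\delta^{-2}(\df x^2+\df y^2),\qquad \sigma=\delta^{-2}\,\df x\wedge\df y.
\]
By uniformization, every non-compact simply connected Riemannian surface is of this form. For $\tau\in\mathcal C^2(\Omega)$, the \textit{Calabi potential} of \cite{LM} and its associated $1$-form are
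\[
\mathbf C_{\delta,\tau}(x,y)=2\int_0^1 t\,\frac{\tau(tx,ty)}{\delta(tx,ty)^2}\,\df t,
\qquad
\lambda_\tau=\mathbf C_{\delta,\tau}\,(x\,\df y-y\,\df x).
\]
Differentiation under the integral gives
\begin{equation}\label{potential}
\df\lambda_\tau
=\left(2\int_0^1\frac{\partial}{\partial t}\left[t^2\,\frac{\tau(tx,ty)}{\delta(tx,ty)^2}\right]\df t\right)\df x\wedge\df y
=2\tau\sigma.
\end{equation}

\begin{definition}[\textbf{Model spaces, \cite[Section 2]{LM}}]
For $\epsilon=\pm1$, let $\mathbb X_\epsilon(\tau)$ be $\Omega\times\mathbb R$ with the metric
\[
\langle\cdot,\cdot\rangle=m+\epsilon\,(\df z-\epsilon\lambda_\tau)^2 .
\]
We write $\mathbb E^3(M,\tau)=\mathbb X_{1}(\tau)$ and $\mathbb L^3(M,\tau)=\mathbb X_{-1}(\tau)$, and call $\tau$ the \textit{bundle curvature}.
\end{definition}

The metric does not depend on $z$, so $\xi=\partial_z$ is a Killing field, with $\langle\xi,\xi\rangle=\epsilon$.

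Let $\Omega'\subseteq\Omega$ be open and let $u\in\mathcal C^2(\Omega')$. We identify the graph $z=u(x,y)$ with $\Omega'$ by the projection $\pi(x,y,z)=(x,y)$, and orient it by $\sigma$. Its \textit{vertical form} $\theta$ and its induced metric $\I$ in $\mathbb X_\epsilon(\tau)$ are
\begin{equation}\label{graph}
\theta=\df u-\epsilon\lambda_\tau,\qquad \I=m+\epsilon\,\theta^2 .
\end{equation}
The graph is \textit{entire} if $\Omega'=\Omega$. It is \textit{spacelike} if $\I$ is positive definite, which is automatic for $\epsilon=1$. Since $\xi$ is transverse to it, a spacelike graph has a unique normal field $N$ with $\langle N,N\rangle=\epsilon$ such that
\begin{equation}\label{split}
\xi=T+\nu N,\qquad T\text{ tangent},\quad \nu>0.
\end{equation}
For a vector field $V$ along the graph, put $\dv V=\sum_{i=1}^2\langle\overline\nabla_{e_i}V,e_i\rangle$, where $\overline\nabla$ is the ambient Levi-Civita connection and $\{e_1,e_2\}$ is an orthonormal tangent frame. On tangent fields this is the divergence of $\I$. The \textit{mean curvature} $H$ of the graph is defined by $2H=-\epsilon\dv N$.

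We denote by $|\cdot|$, $\df A$ and $\st$ the norm, area form and Hodge star of $\I$ (not those of $m$). Thus $\st(pe^1+qe^2)=-qe^1+pe^2$ in a positive orthonormal coframe. It follows that the star on $1$-forms is unchanged when $\I$ is multiplied by a positive function, and that every $1$-form $\eta$ satisfies
\begin{equation}\label{star}
\st\st\eta=-\eta,\qquad \eta^2+(\st\eta)^2=|\eta|^2\,\I .
\end{equation}
Also, if $\eta=\I(V,\cdot)$, then $\st\eta=\df A(V,\cdot)$, and hence $\df\st\eta=(\dv V)\,\df A$.

\section{Twin correspondences}\label{twins}

We begin by reading the mean curvature from the vertical form. Note that $\theta$, $\I$, $N$, $T$, $\nu$ and $\st\theta$ are of class $\mathcal C^1$, which is all the regularity we will use.

\begin{lemma}[\textbf{Flux of the Killing field}]\label{flux}
A spacelike graph with mean curvature $H$ in $\mathbb X_\epsilon(\tau)$ satisfies
\[
1-\epsilon|\theta|^2=\nu^2,\qquad \sigma=\nu\,\df A,\qquad \df\st\theta=2H\sigma .
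\]
\end{lemma}

\begin{proof}
Since $\langle\xi,\cdot\rangle=\epsilon(\df z-\epsilon\lambda_\tau)$, we have $\theta=\I(\epsilon T,\cdot)$. Squaring \eqref{split} therefore gives $\epsilon=|\theta|^2+\epsilon\nu^2$, the first identity. Hence $m=\I-\epsilon\theta^2$ has eigenvalues $1$ and $\nu^2$ with respect to $\I$, which gives the second. Finally, $\overline\nabla\xi$ is skew-symmetric because $\xi$ is Killing, so
\[
0=\dv\xi=\dv T+\nu\dv N=\dv T-2\epsilon H\nu .
\]
Thus $\df\st\theta=\epsilon(\dv T)\,\df A=2H\nu\,\df A=2H\sigma$.
\end{proof}

\begin{theorem}[\textbf{Twin correspondence, \cite{LM}}]\label{main}
Let $\tau,H\in\mathcal C^2(\Omega)$, and let $\Omega'\subseteq\Omega$ be a simply connected domain.
\begin{itemize}
\item[\textbf{(a)}] For each $f\in\mathcal C^2(\Omega')$ whose graph has mean curvature $H$ in $\mathbb E^3(M,\tau)$, there is $g\in\mathcal C^2(\Omega')$ whose graph in $\mathbb L^3(M,H)$ is spacelike with mean curvature $\tau$.
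\item[\textbf{(b)}] For each $g\in\mathcal C^2(\Omega')$ whose graph in $\mathbb L^3(M,H)$ is spacelike with mean curvature $\tau$, there is $f\in\mathcal C^2(\Omega')$ whose graph has mean curvature $H$ in $\mathbb E^3(M,\tau)$.
\end{itemize}
In both cases the new function can be chosen, uniquely up to an additive constant, so that the two equivalent twin relations
\begin{equation}\label{twin}
(\widetilde\alpha,\widetilde\beta)=\frac{1}{\omega}(-\beta,\alpha),
\qquad
(\alpha,\beta)=\frac{1}{\widetilde\omega}(\widetilde\beta,-\widetilde\alpha)
\end{equation}
hold, where
\begin{align*}
(\alpha,\beta)&=(f_x+y\,\mathbf C_{\delta,\tau},\ f_y-x\,\mathbf C_{\delta,\tau}),
&\omega&=\sqrt{1+\delta^2(\alpha^2+\beta^2)},\\
(\widetilde\alpha,\widetilde\beta)&=(g_x-y\,\mathbf C_{\delta,H},\ g_y+x\,\mathbf C_{\delta,H}),
&\widetilde\omega&=\sqrt{1-\delta^2(\widetilde\alpha^2+\widetilde\beta^2)}.
\end{align*}
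The diffeomorphism $(x,y,f(x,y))\mapsto(x,y,g(x,y))$ is then conformal. More precisely, the induced metrics $\I_f$ and $\I_g$ of the two graphs satisfy
\begin{equation}\label{factors}
\I_g=\omega^{-2}\,\I_f,\qquad \I_f=\widetilde\omega^{-2}\,\I_g,\qquad \omega^{-1}\I_f=\widetilde\omega^{-1}\I_g .
\end{equation}
\end{theorem}

\begin{proof}
Let $(\epsilon,a,b)$ be $(1,\tau,H)$ in case \textbf{(a)} and $(-1,H,\tau)$ in case \textbf{(b)}. We are given a spacelike graph in $\mathbb X_\epsilon(a)$ with mean curvature $b$, vertical form $\theta$ and metric $\I$. By Lemma \ref{flux} and \eqref{potential}, the $\mathcal C^1$ form $\epsilon(\st\theta-\lambda_b)$ is closed. It therefore equals $\df v$ for some $v\in\mathcal C^2(\Omega')$, unique up to a constant. By \eqref{graph}, this says exactly that the graph of $v$ in $\mathbb X_{-\epsilon}(b)$ has vertical form
\begin{equation}\label{conjugate}
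\theta'=\epsilon\,\st\theta .
\end{equation}
By \eqref{star} and Lemma \ref{flux}, its induced metric is
\begin{equation}\label{conformal}
\I'=m-\epsilon(\st\theta)^2=\I-\epsilon\bigl(\theta^2+(\st\theta)^2\bigr)=(1-\epsilon|\theta|^2)\,\I=\nu^2\,\I .
\end{equation}
So the new graph is spacelike and conformal to the given one, and the two have the same Hodge star. Lemma \ref{flux}, applied to the new graph, shows that its mean curvature $H'$ satisfies
\[
2H'\sigma=\df\st\theta'=\epsilon\,\df\st\st\theta=-\epsilon\,\df\theta=\df\lambda_a=2a\sigma .
\]
This proves \textbf{(a)}, \textbf{(b)} and conformality.

It remains to write \eqref{conjugate} and \eqref{conformal} in coordinates. Consider any spacelike graph, with vertical form $\theta=p\,\df x+q\,\df y$. Taking determinants in $\I=m+\epsilon\theta^2$ and using $\sigma=\nu\,\df A$, we get $\nu^{-2}=1+\epsilon\delta^2(p^2+q^2)$. Moreover, $m(\epsilon T,\cdot)=(1-\epsilon|\theta|^2)\,\theta=\nu^2\theta$, so $\epsilon T=\nu^2\delta^2(p\,\partial_x+q\,\partial_y)$ and
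\begin{equation}\label{coordinates}
\st\theta=\nu^{-1}\sigma(\epsilon T,\cdot)=\nu\,(-q\,\df x+p\,\df y).
\end{equation}
Now $(p,q,\nu)$ equals $(\alpha,\beta,1/\omega)$ for $f$ and $(\widetilde\alpha,\widetilde\beta,1/\widetilde\omega)$ for $g$. Hence the two relations \eqref{twin} are \eqref{conjugate} written starting from $f$ and from $g$, respectively. Either one makes the two stars agree by \eqref{conformal}, and so implies the other because $\st\st=-1$. The first two identities in \eqref{factors} are the corresponding instances of \eqref{conformal}. Together they give $\omega\widetilde\omega=1$, and the third follows.
\end{proof}

\begin{remark}[\textbf{Sign of the mean curvature}]
Lemma \ref{flux} and \eqref{coordinates} yield $2H=\delta^2\bigl((\nu p)_x+(\nu q)_y\bigr)$. This is the equation from which \cite{LM} starts, so our sign convention agrees with theirs in both signatures.
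\end{remark}

\begin{remark}[\textbf{Killing fields of variable length}]
The same argument gives the duality of \cite{DLM} over $M$. There the metric is $m+\epsilon\mu^2(\df z-\epsilon\lambda)^2$, where $\mu$ is a positive function on $M$ and $\df\lambda=2\tau\mu^{-1}\sigma$. With $\theta=\df u-\epsilon\lambda$ and $\xi=T+\mu\nu N$, the proof of Lemma \ref{flux} gives $1-\epsilon\mu^2|\theta|^2=\nu^2$ and $\df(\mu^2\st\theta)=2H\mu\sigma$. Thus $\theta'=\epsilon\mu^2\st\theta$ is the vertical form of a graph in the space with sign $-\epsilon$, bundle curvature $H$ and Killing length $\mu^{-1}$. Its metric is again $\nu^2\I$, and $\df(\mu^{-2}\st\theta')=2\tau\mu^{-1}\sigma$ says that its mean curvature is $\tau$.
\end{remark}

\section{Complete spacelike surfaces}\label{complete}

We first recall the standard reduction from complete surfaces to entire graphs (compare \cite{AA09,LM}). It uses the fact that a local isometry from a complete connected Riemannian manifold to a connected Riemannian manifold of the same dimension is a covering map \cite[Ch.~IV, Theorem 4.6]{KN}.

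\begin{lemma}[\textbf{Reduction to entire graphs}]\label{entire}
Every complete connected spacelike surface $\Sigma$ immersed in $\mathbb L^3(M,\tau)$ is an entire graph.
\end{lemma}

\begin{proof}
The ambient metric is at most $\pi^*m$. Hence the pullback of $m$ to $\Sigma$ dominates the induced metric, and is itself a complete Riemannian metric. For this metric, $\pi:\Sigma\to M$ is a local isometry, and so a covering map. It is a diffeomorphism because $M$ is simply connected.
\end{proof}

\begin{definition}[\textbf{Cheeger constant}]
We denote by $\mathrm{Ch}(M)$ the infimum of $\Long(\partial D)/\Area(D)$ over all non-empty relatively compact open sets $D\subset M$ with smooth boundary.
\end{definition}

\begin{theorem}[\textbf{Non-existence, \cite{LM}}]\label{non}
Let $M$ be a non-compact simply connected Riemannian surface, and let $\tau,H\in\mathcal C^\infty(M)$.
\begin{itemize}
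\item[\textbf{(a)}] If $\inf_M|H|>\frac12\mathrm{Ch}(M)$, then no entire graph in $\mathbb E^3(M,\tau)$ has mean curvature $H$.
\item[\textbf{(b)}] If $\inf_M|\tau|>\frac12\mathrm{Ch}(M)$, then $\mathbb L^3(M,\tau)$ contains no entire spacelike graph and no complete spacelike surface.
\end{itemize}
\end{theorem}

\begin{proof}
We start with \textbf{(b)}, where by Lemma \ref{entire} it suffices to exclude entire spacelike graphs. The vertical form of such a graph satisfies $m-\theta^2>0$ and $\df\theta=2\tau\sigma$, by \eqref{graph} and \eqref{potential}. The function $\tau$ has no zeros, so it has constant sign. For every $D$ as above, Stokes' theorem gives
\[
2\inf_M|\tau|\,\Area(D)\leq\left|\int_D\df\theta\right|=\left|\int_{\partial D}\theta\right|\leq\Long(\partial D).
\]
Hence $2\inf_M|\tau|\leq\mathrm{Ch}(M)$, a contradiction.

As for \textbf{(a)}, the twin of such a graph would be an entire spacelike graph in $\mathbb L^3(M,H)$, which \textbf{(b)} rules out.
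\end{proof}

\end{document}
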